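\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zk}{\mathcal{Z}_{K}}
\newcommand{\zl}{\mathcal{Z}_{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\title{Loop spaces of moment-angle manifolds associated to $4$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a triangulated homology sphere of dimension at most four. We show that if its moment-angle manifold has torsion free homology, then the loop space of that manifold is a product of spheres and loops on spheres. This fails in every higher dimension. We also determine exactly which $4$-spheres and $3$-dimensional pseudomanifolds give such a decomposition, and list the compact manifolds all of whose triangulations do.
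\end{abstract}

\maketitle

\section{Introduction}

A polyhedral product is assembled from products of spaces according to the faces of a simplicial complex. These spaces are basic objects in toric topology, where decomposing their loop spaces gives access to the homotopy groups of toric manifolds. This paper considers the case when the simplicial complex is a sphere or another manifold, and finds the range of dimensions in which torsion is the only obstruction to the simplest kind of decomposition.

Let $K$ be a simplicial complex with vertex set $[m]=\{1,\dots,m\}$. For a pair of spaces $(X,A)$, the \emph{polyhedral product} $(X,A)^K$ consists of the points $x\in X^m$ with $\{i:x_i\notin A\}\in K$. The \emph{moment-angle complex} is $\zk=(D^2,S^1)^K$. We call $K$ a \emph{homology $d$-sphere} if the link of each face $\sigma$, including the empty face, has the integral homology of $S^{d-|\sigma|}$. Every triangulation of $S^d$ is an example, and for such $K$ the space $\zk$ is a manifold \cite{C}.

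Write $\PP$ for the class of $H$-spaces having the homotopy type of a finite type product of spheres and loops on spheres. It is known that $\Omega\zk\in\PP$ for flag complexes \cite{PT} and their skeleta \cite{St1}, and the $2$-dimensional case is treated in \cite{St2}. Stanton and Theriault \cite{ST} proved that $\Omega\zk\in\PP$ when $K$ triangulates a closed orientable surface or $S^3$, or is a neighbourly triangulation of $S^{2n+1}$. They asked whether spheres can be replaced by homology spheres, and showed that for $S^4$ torsion in $H_*(\zk)$ can prevent a decomposition. Later, Amelotte and Briggs \cite{AB} treated spheres whose Stanley--Reisner ideal has an almost linear resolution. For arbitrary $K$, Stanton and Vylegzhanin \cite{SV1} obtained a decomposition after inverting all primes below a bound depending on $K$, together with the torsion primes of $H_*(\Omega\zk)$.

Our main result is that torsion is the only obstruction for $4$-spheres.

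\begin{theorem}\label{thm:main}
Let $K$ be a homology sphere of dimension at most $4$. If $H_*(\zk)$ is torsion free then $\Omega\zk\in\PP$. In general, $\Omega\zk\in\PP$ after inverting only those primes $p$ for which $H_*(\zk)$ has $p$-torsion.
\end{theorem}

In dimensions at most $3$ there is no torsion, so this contains the theorems for $S^2$ and $S^3$ in \cite{ST}. The bound on the dimension is optimal.

\begin{theorem}\label{thm:sharp}
For every $d\geq5$ there is a triangulation $K$ of $S^d$ such that $H_*(\zk)$ is torsion free and $H_*(\Omega\zk)$ has $2$-torsion. In particular, $\Omega\zk\notin\PP$.
\end{theorem}

Theorem~\ref{thm:main} is deduced from an exact criterion. Let $K_I$ be the full subcomplex on $I\subseteq[m]$, and call $I$ a \emph{clique} if $K_I$ has complete $1$-skeleton. For each partition $I=A\sqcup B$, the inclusion of $K_I$ in the join $K_A*K_B$ induces a map $H^1(K_A)\otimes H^1(K_B)\to H^3(K_I)$. Let $Q(K_I)$ be the quotient of $H^3(K_I)$ by the images of all these maps.

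\begin{theorem}\label{thm:criterion}
Let $K$ be a subcomplex of a homology $4$-sphere, or a pseudomanifold of dimension at most $3$, possibly with boundary. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Omega\zk\in\PP$;
\item[(b)] $H_*(\Omega\zk)$ is torsion free;
\item[(c)] $H_1(K_I)$ and $Q(K_I)$ are torsion free for every clique $I$.
\end{enumerate}
The same holds after inverting any set of primes.
\end{theorem}

This lets us complete the list of manifolds begun in \cite{ST}. Part (ii) below also follows from \cite{St2} and Ringel's map colour theorem.

\begin{theorem}\label{thm:manifolds}
Let $M$ be a compact, connected, triangulable manifold. Then $\Omega\zk\in\PP$ for every triangulation $K$ of $M$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\dim M\leq1$;
\item[(ii)] $\dim M=2$, and $M$ is not a closed non-orientable surface of genus $(n-3)(n-4)/6$ for an integer $n\geq6$, $n\neq7$;
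\item[(iii)] $\dim M=3$, $M$ is orientable, and $H_1(\partial M)\to H_1(M)$ is onto.
\end{enumerate}
In particular, a closed manifold of dimension at least $3$ has this property exactly when it is a homology $3$-sphere.
\end{theorem}

A complex is \emph{$n$-neighbourly} if each set of at most $n+1$ vertices is a face. The next result, together with Theorem~\ref{thm:main}, answers the question in \cite{ST} about homology spheres. For neighbourly triangulations of $S^{2n+1}$, finer descriptions of $\zk$ itself are now available \cite{MT,KP}.

\begin{theorem}\label{thm:neighbourly}
Let $K$ be an $n$-neighbourly homology sphere of dimension $2n+1$ or $2n+2$, where $n\geq1$. Then $\Omega\zk\in\PP$ if and only if $H_*(\zk)$ is torsion free. In dimension $2n+1$ this always holds.
\end{theorem}

In a $3$-sphere, the moment-angle complex of a proper clique is a suspension. In a $4$-sphere a clique can cut the sphere into many regions, and each region contributes relations to the loop homology. The main new step is to control all these relations at once. Alexander duality produces a Lagrangian subspace in a sum of bilinear spaces indexed by the regions. From it we construct cohomology classes that multiply trivially with each other but account for every cup product, and this determines the loop homology.

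\section{Preliminary material}

This section fixes notation and records the results that we quote. Coefficients are integral unless indicated, and $\kk$ denotes a field. Throughout, $R$ is a subring of $\QQ$, and the \emph{fields of $R$} are $\QQ$ and the $\FF_p$ with $1/p\notin R$. A \emph{pseudomanifold, possibly with boundary,} is a pure complex in which each codimension one face lies in at most two facets, and any two facets are connected through codimension one faces.
\medskip

\noindent\textbf{Cohomology}.
Consider the exterior algebra on $e_1,\dots,e_m$ modulo the monomials that are not faces of $K$. Put $e_A=\sum_{i\in A}e_i$. The subalgebra generated by the $e_i$ with $i\in A$, with differential $x\mapsto e_Ax$, is the augmented cochain complex of $K_A$. A $j$-cochain has degree $j+1$ in this algebra. Restriction from $K_A$ to $K_{A\cap J}$ sets $e_i=0$ for $i\notin J$, and is written $x\mapsto x|_J$. For disjoint $A$ and $B$, multiplication induces the join product
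\[\widetilde H^i(K_A)\otimes\widetilde H^j(K_B)\longrightarrow\widetilde H^{i+j+1}(K_{A\cup B}),\qquad x\otimes y\longmapsto x*y.\]
It commutes with restriction, and is commutative when $i=j=1$.

\begin{theorem}[{\cite[Section 4.5]{BP}, \cite{F}}]\label{thm:hochster}
The cochain algebra of $\zk$ is quasi-isomorphic to the Koszul algebra $\bigwedge[u_1,\dots,u_m]\otimes\ZZ[K]$, where $\ZZ[K]$ is the Stanley--Reisner ring on generators $v_i$ of degree $2$ and $du_i=v_i$. With any coefficients,
\[H^N(\zk)\cong\bigoplus_{A\subseteq[m]}\widetilde H^{N-|A|-1}(K_A).\]
The product of classes $x,y$ in the summands $A,B$ is $\pm x*y$ if $A\cap B=\emptyset$, and is zero otherwise.\qed
\end{theorem}

Homology splits in the same way, and $A$ is called the \emph{multidegree}.

Suppose that $K$ is a closed oriented $d$-manifold or a homology $d$-sphere, and $[m]=A\sqcup B$ with both parts non-empty. Order $A$ before $B$. The Alexander--Whitney formula gives
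\begin{equation}\label{eq:lefschetz}
\langle x*y,[K]\rangle=\pm\langle y,\delta x\cap[K]\rangle,
\end{equation}
where $\delta\colon\widetilde H^j(K_A)\to H^{j+1}(K,K_A)$ is the connecting map and the cap product is the Lefschetz isomorphism onto $H_{d-j-1}(K_B)$. For a homology sphere, this shows that the pairing $\langle x*y,[K]\rangle$ between $\widetilde H^j(K_A;\kk)$ and $\widetilde H^{d-j-1}(K_B;\kk)$ is perfect. This is the form of Alexander duality we use.

\begin{lemma}\label{lem:slide}
Let $K$ be any complex, $x\in H^1(K_A;\kk)$ and $y\in H^1(K_B;\kk)$. The class $x|_{A'}*y|_{B'}$ is the same for all partitions $A\cup B=A'\sqcup B'$ with $A'\subseteq A$ and $B'\subseteq B$.
\end{lemma}
\begin{proof}
Moving one vertex at a time, we may assume $A\cap B=\{j\}$. Write representing cocycles as $x=x_0+e_jx_1$ and $y=y_0+e_jy_1$, where the $x_i$ and $y_i$ do not involve $e_j$. The cocycle conditions give $e_jx_0=e_je_{A\setminus j}x_1$ and $e_jy_0=e_je_{B\setminus j}y_1$. Hence
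\[x_0y-xy_0=e_j(e_{A\setminus j}+e_{B\setminus j})x_1y_1=-e_{A\cup B}\,e_jx_1y_1,\]
which is a coboundary.
\end{proof}

\noindent\textbf{Spaces in $\PP$}.
Write $\Omega Z\in\PP_R$ if $\Omega Z$ has the required product decomposition after $R$-localisation. We use the following from \cite[Lemma 2.7 and Theorem 2.9]{SV1}. The integral case of the first part is from \cite{St1}.

\begin{theorem}\label{thm:P}
The class $\PP_R$ is closed under retracts. If $Z$ is simply connected of finite type, and the algebra $H_*(\Omega Z;R)$ is torsion free and generated by Hurewicz images, then $\Omega Z\in\PP_R$.\qed
\end{theorem}

Coordinate projection makes $\mathcal Z_{K_I}$ a retract of $\zk$. The next reduction is due to Stanton \cite{St2}; see also \cite[Section 3]{SV2}. We recall the argument in order to have it over $R$.

\begin{lemma}\label{lem:cliques}
If $\Omega\mathcal Z_{K_I}\in\PP_R$ for every clique $I$, then $\Omega\zk\in\PP_R$.
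\end{lemma}
\begin{proof}
Put $DJ_K=(\mathbb CP^\infty,*)^K$, so that $\Omega DJ_K\simeq T^m\times\Omega\zk$, and induct on $m$. Suppose $v,w$ are not adjacent, and let $K_0=K\setminus\{v,w\}$. Then $DJ_K$ is the union of $DJ_{K\setminus v}$ and $DJ_{K\setminus w}$ along their common retract $DJ_{K_0}$. If $F_1,F_2$ are the homotopy fibres of the two retractions, then $DJ_K\to DJ_{K_0}$ has fibre $F_1\vee F_2$. Thus
\[\Omega DJ_K\simeq\Omega DJ_{K_0}\times\Omega F_1\times\Omega F_2\times\Omega\Sigma(\Omega F_1\wedge\Omega F_2).\]
The first three factors are in $\PP_R$ by induction and closure under retracts. So $\Sigma(\Omega F_1\wedge\Omega F_2)$ is $R$-locally a wedge of spheres, and the Hilton--Milnor theorem applies.
\end{proof}

\noindent\textbf{Subcomplexes}.
Any subcomplex $L\subseteq K$ is full in a subdivision of $K$: stellarly subdivide the faces outside $L$ in order of decreasing dimension. We also need a theorem of Adiprasito and Pat\'akov\'a.

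\begin{theorem}[{\cite[Theorem 2]{AP}}]\label{thm:fary}
If a finite simplicial complex $L$ has a PL embedding in a PL manifold $M$, then $L$ is a subcomplex of some triangulation of $M$.\qed
\end{theorem}

\section{The effect of cup products on the loop space}

We begin with a necessary condition, valid in every dimension.

\begin{proposition}\label{prop:necessary}
Let $L$ be $n$-neighbourly, $n\geq1$, and suppose $H_*(\Omega\zl)$ has no $p$-torsion. Then no $H_n(L_A)$ has $p$-torsion. If $n=1$, then no $Q(L_A)$ has $p$-torsion either.
\end{proposition}
\begin{proof}
The bar construction on the Koszul algebra computes $H^*(\Omega\zl;\kk)$. It is defined over $\ZZ$, and is multigraded by the number of occurrences of each vertex, with finite rank in each multidegree. Give $[a_1|\cdots|a_s]$ the \emph{height} $\sum(\deg_va_i-1)$, where $\deg_v$ counts the factors $v_j$. The differential raises height by one. In each multidegree and height, the cohomology over $\FF_p$ has dimension at least that over $\QQ$. By hypothesis, equality must hold throughout.

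Filter by $s$. The first page of the spectral sequence is the bar construction on $H^*(\zl;\kk)$. In it a letter from $\widetilde H^j(L_A;\kk)$ has height $j\geq n$, and all differentials shorten words. Let $\beta_j(\kk)=\sum_A\dim\widetilde H^j(L_A;\kk)$. The cohomology in height $n$ has dimension $\beta_n(\kk)$. So $\beta_n(\FF_p)=\beta_n(\QQ)$, which gives the first claim.

For $n=1$, the cohomology in height $2$ has dimension $\beta_2(\kk)+\beta_1(\kk)^2-\rho(\kk)$, where $\rho(\kk)$ is the dimension of the span of all products $H^1*H^1$. By the first claim $H^1(L_A;\kk)=H^1(L_A)\otimes\kk$ for $\kk=\QQ,\FF_p$. So if $Q=\bigoplus_AQ(L_A)$, then
\[\rho(\kk)=\sum_A\dim\bigl(H^3(L_A)\otimes\kk\bigr)-\dim(Q\otimes\kk).\]
On passing from $\QQ$ to $\FF_p$, both this sum and $\beta_2$ increase by the number of $p$-primary cyclic summands of $\bigoplus_AH^3(L_A)$. Hence $\dim(Q\otimes\FF_p)=\dim(Q\otimes\QQ)$.
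\end{proof}

For sufficient conditions, let $Z$ be a simply connected finite complex and $\mm=\widetilde H^*(Z;\kk)$. A graded subspace $X\subseteq\mm$ is a \emph{Conca subspace} if $X^2=0$ and $X\mm=\mm^2$. The name follows \cite{AIS,RZ}, where this condition is used to prove Koszulness. The algebraic half of the next proof is a case of Anick's criterion \cite{A}. A homology class is \emph{primitive} if it annihilates $\mm^2$.

\begin{lemma}\label{lem:conca}
Suppose that, for each field $\kk$ of $R$, there is a Conca subspace and the primitives of $\widetilde H_*(Z;\kk)$ are spanned by Hurewicz images. Then $H_*(\Omega Z;\kk)$ has Poincar\'e series
\[\bigl(1-t^{-1}q(t)+t^{-2}r(t)\bigr)^{-1},\]
where $q$ and $r$ are the Poincar\'e polynomials of $\mm/\mm^2$ and $\mm^2$. If this series is the same for all the fields of $R$, then $\Omega Z\in\PP_R$.
\end{lemma}
\begin{proof}
We have $\mm^3=X^2\mm=0$. After shrinking $X$ we may therefore write $\mm=X\oplus Y\oplus\mm^2$ with $XY=\mm^2$. The cobar construction on $H_*(Z;\kk)$ is the tensor algebra on the desuspension of $X^*\oplus Y^*\oplus(\mm^2)^*$. Its differential vanishes on $X^*\oplus Y^*$ and sends $(\mm^2)^*$ to quadratic expressions in $X^*\oplus Y^*$. The component in $X^*\otimes X^*$ is zero, and the component in $X^*\otimes Y^*$ is injective.

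Order homogeneous bases of $X^*$ and $Y^*$ so that the letters $x$ of the first exceed the letters $y$ of the second. By Gaussian elimination, $(\mm^2)^*$ has a homogeneous basis $w_i$ for which the lexicographically leading words of the $dw_i$ are distinct. They all have the form $xy$, so no two occurrences of them in a word overlap. Filter the monomials by the word obtained on replacing each $w_i$ by the leading word of $dw_i$. The graded piece of a word $u$ is a tensor product of acyclic two-term complexes, one for each occurrence of a leading word in $u$. Hence the homology is concentrated in degree zero with respect to the $w_i$. It is thus generated by $X^*\oplus Y^*$, and an Euler characteristic count shows that it has the stated series.

Choose a map $g\colon W\to Z$ from a wedge of spheres representing a basis of the primitives. It induces a surjection on the $E^2$ pages of the cobar spectral sequences converging to loop homology. The spectral sequence of $W$ collapses. Therefore so does that of $Z$, and $(\Omega g)_*$ is onto.

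If the series does not depend on $\kk$, then $H_*(\Omega Z;R)$ is torsion free. The subalgebra generated by Hurewicz images maps onto $H_*(\Omega Z;\kk)$ after tensoring with any field $\kk$ of $R$, so it is all of $H_*(\Omega Z;R)$. Now apply Theorem~\ref{thm:P}.
\end{proof}

To find Hurewicz images we pass through the real moment-angle complex, an idea used by Iriye and Kishimoto \cite{IK}.

\begin{lemma}\label{lem:spherical}
Let $L$ be an $n$-neighbourly complex on $I$, $n\geq1$, and $z\in H_j(L;R)$. Suppose that either
\begin{enumerate}
\item[(i)] $j=n$ or $j=n+1$; or
\item[(ii)] $n=1$, $j=3$, every $H_1(L_A;R)$ is torsion free, and $z$ annihilates all products $H^1*H^1$.
\end{enumerate}
Then some Hurewicz image in $H_*(\zl;R)$ has component $z$ in multidegree $I$.
\end{lemma}
\begin{proof}
Let $Y=([0,1],\{0,1\})^L$, based at the origin. The cellular cochains of $[0,1]$ have a basis $1,t,s$, where $t$ is dual to the vertex $1$ and $s=dt$, with $t^2=t$, $st=s$ and $ts=0$. The cochains of $Y$ have a basis of monomials $s^\sigma t^{A\setminus\sigma}$ with $\sigma\in L_A$. So $H^{j+1}(Y)=\bigoplus_A\widetilde H^j(L_A)$, and similarly in homology. The cup product of $x\in H^1(L_A)$ and $y\in H^1(L_B)$ is $x*y|_{B\setminus A}$; compare \cite{C}.

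Regard $z$ as a class in $H_{j+1}(Y;R)$. Since $Y$ contains the $(n+1)$-skeleton of the cube, it is $n$-connected. In case (i), $z$ is therefore a Hurewicz image. In case (ii), localise $Y$ at $R$. Then $\pi=H_2(Y)$ is a free $R$-module, and Whitehead's sequence \cite{W}
\[\pi_4(Y)\longrightarrow H_4(Y)\longrightarrow H_4(K(\pi,2))\]
is exact. The last group is detected by products of classes of degree two, and these vanish on $z$. So again $z$ is a Hurewicz image. After multiplying $z$ by a unit of $R$, represent it by a map $f\colon S^{j+1}\to Y$.

View $D^2$ as $[0,1]\wedge S^1$, and let $T=(S^1)^I$. The formula $(y,\theta)\mapsto(y_i\wedge\theta_i)_i$ defines a map $\Phi\colon Y\wedge T_+\to\zl$. Let $\widehat Y$ and $\widehat{\mathcal Z}_L$ be obtained by collapsing the points with some coordinate at the basepoint. In homology these collapses are the projections to multidegree $I$, and $\Phi$ induces a homeomorphism $\widehat Y\wedge S^{|I|}\cong\widehat{\mathcal Z}_L$ matching the cells. The top cell of $T$ splits off after one suspension, so the composite
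\[S^{j+1+|I|}\longrightarrow S^{j+1}\wedge T_+\xrightarrow{f\wedge1}Y\wedge T_+\xrightarrow{\Phi}\zl\]
has component $\pm z$ in multidegree $I$.
\end{proof}

The primitives of $\widetilde H_*(\zl;\kk)$ form a multigraded subspace containing all Hurewicz images. Suppose that in each multidegree $A$ they are spanned by the images of classes to which Lemma~\ref{lem:spherical}, for $L_A$, applies. Induction on $|A|$ then shows that they are spanned by Hurewicz images. We use this twice.

\begin{proposition}\label{prop:sufficient}
Let $L$ be $1$-neighbourly. Suppose that $H^*(\zl;\kk)$ has a Conca subspace for every field $\kk$. Suppose also that, for all $A$, the groups $H_1(L_A;R)$ and $Q(L_A)\otimes R$ are torsion free and $H^j(L_A)=0$ for $j\geq4$. Then $\Omega\zl\in\PP_R$.
\end{proposition}
\begin{proof}
Let $\kk$ be a field of $R$. By universal coefficients, $H_j(L_A;\kk)=H_j(L_A;R)\otimes\kk$ for $j=1,2$, and $H^j(L_A;\kk)=H^j(L_A)\otimes\kk$ for $j=1,3$. So the primitives in $H_3(L_A;\kk)$ form the space $\Hom(Q(L_A),\kk)$, which is spanned by the image of $\Hom(Q(L_A),R)\subseteq H_3(L_A;R)$. By Lemma~\ref{lem:spherical}, all primitives are spanned by Hurewicz images.

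Put $b_j=\dim H^j(L_A;\kk)$ and $c=\dim(Q(L_A)\otimes\kk)$, suppressing $A$ from the notation. The series in Lemma~\ref{lem:conca} is the reciprocal of
\begin{equation}\label{eq:series}
1-\sum_{A\neq\emptyset}t^{|A|}\bigl(b_1t+(b_2-b_3+c)t^2+ct^3\bigr).
\end{equation}
The numbers $b_1$, $c$ and $b_2-b_3=\chi(L_A)-1+b_1$ do not depend on $\kk$, so that lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neighbourly}]
We prove the statement over $R$. Let $d=\dim K$. If $K=\partial\Delta^{d+1}$ then $\zk$ is a sphere, so assume otherwise. For $\emptyset\neq A\neq[m]$, neighbourliness and Alexander duality place $\widetilde H_*(K_A)$ in degrees from $n$ to $d-1-n\leq n+1$, and the group in degree $d-1-n$ is free. Thus $H_*(\zk;R)$ is torsion free exactly when every $H_n(K_A;R)$ is, and this is automatic for $d=2n+1$. Proposition~\ref{prop:necessary} now gives necessity.

Conversely, assume there is no torsion. As $2n+1>n+1$, every product lies in multidegree $[m]$. So the classes whose multidegree contains the vertex $1$ span a Conca subspace. Alexander duality, applied to a minimal non-face, shows that the top class is a product over every field. The primitives are therefore covered by Lemma~\ref{lem:spherical}(i). The polynomials $q$ and $r$ do not depend on the field, so Lemma~\ref{lem:conca} gives $\Omega\zk\in\PP_R$.
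\end{proof}

\section{Cliques in homology $4$-spheres}

In this section $K$ is a homology $4$-sphere, $I\neq[m]$ is a clique, and $O=[m]\setminus I$. By Alexander duality, $H^j(K_A;\ZZ)=0$ for $A\subseteq I$ and $j\geq4$. We prove two statements.

\begin{theorem}\label{thm:conca}
For every field $\kk$, the algebra $H^*(\mathcal Z_{K_I};\kk)$ has a Conca subspace.
\end{theorem}

\begin{proposition}\label{prop:Q}
If $H_*(\zk;\ZZ)$ has no $p$-torsion, then neither has $Q(K_I)$.
\end{proposition}

For the rest of the section coefficients are in $\kk$. Put $V(A)=H^1(K_A)$ for $A\subseteq I$, and $V=\bigoplus_AV(A)$. The words \emph{graded} and \emph{homogeneous} will refer to the index $A$. Each non-empty $K_A$ is connected, so $\mm^2=V*V$ in $H^*(\mathcal Z_{K_I})$.
\medskip

\noindent\textbf{Regions}.
A \emph{region} is the vertex set of a component of $K_O$, and $\UU$ is the set of regions. For $U\in\UU$, let $N_U\subseteq I$ be the set of vertices of $I$ adjacent to $U$. Let $c_U$ be the part of the fundamental cycle $[K]$ formed by the facets that meet $U$. Then $z_U=\partial c_U$ is a $3$-cycle in $K_{N_U}$. For a function $\lambda\in\kk^{\UU}$, put $z_\lambda=\sum\lambda_Uz_U$.

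\begin{lemma}\label{lem:regions}
For $J\subseteq I$, the group $H_3(K_J)$ is spanned by the $z_U$ with $N_U\subseteq J$. The class of $z_\lambda$ in $H_3(K_I)$ vanishes if and only if $\lambda$ is constant.
\end{lemma}
\begin{proof}
A $3$-cycle in $K_J$ is $\partial c$ for a $4$-chain $c$ of $K$. For $v\notin J$, the facets containing $v$ give a cycle in the link of $v$, so on these facets $c$ is a multiple of $[K]$. The multiple is constant on each component of $K_{[m]\setminus J}$. If $I\setminus J$ is non-empty, it lies in one component, and by subtracting a multiple of $[K]$ we may assume the constant there is zero. Then $c$ is a chain in $K_J$ plus a combination of the $c_U$ with $N_U\subseteq J$. Finally, $z_\lambda$ bounds in $K_I$ exactly when $\sum\lambda_Uc_U$ differs from a multiple of $[K]$ by a chain in $K_I$.
\end{proof}

For $A\subseteq N_U$, pair $V(A)$ with $V(N_U\setminus A)$ by $q_U(x,y)=\langle x*y,z_U\rangle$. Let $E_U(A)$ be the quotient of $V(A)$ by the kernel of this pairing. For arbitrary $A\subseteq I$ define
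\[E_U(A)=E_U(A\cap N_U),\qquad E(A)=\bigoplus_{U\in\UU}E_U(A),\qquad E=\bigoplus_{A\subseteq I}E(A).\]
The sum of the $q_U$ pairs $E(A)$ perfectly with $E(I\setminus A)$. Declaring all other pairs of summands orthogonal gives a non-degenerate symmetric form $(\ ,\ )$ on $E$. Each $\lambda\in\kk^{\UU}$ acts on $E$ by scaling the $U$-component by $\lambda_U$, and this operator is self-adjoint. The \emph{support} of an element or subspace of $E$ is the set of regions at which it has a non-zero component.

Restriction to the sets $N_U$ defines a graded map $\pi\colon V\to E$, and
\begin{equation}\label{eq:form}
(\lambda\pi x,\pi y)=\langle x*y,z_\lambda\rangle\qquad\text{for }x\in V(A),\ y\in V(I\setminus A).
\end{equation}
Put $\Lambda=\pi V$. The next lemma says that $\Lambda$ is Lagrangian.

\begin{lemma}\label{lem:lagrangian}
We have $\Lambda^\perp=\Lambda$.
\end{lemma}
\begin{proof}
Taking $\lambda=1$ in \eqref{eq:form} gives $\Lambda\subseteq\Lambda^\perp$. For the converse, write $\int$ for evaluation on $[K]$, so that $\int e_{[m]}w=0$ for all $w$. Note that $e_ie_j=0$ whenever $i\in U$ and $j\notin U\cup N_U$. For cocycles $x,y$ on complementary subsets of $N_U$,
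\begin{equation}\label{eq:integral}
q_U(x,y)=\langle e_{[m]}xy,c_U\rangle=\int e_Uxy.
\end{equation}

Let $I=A\sqcup B$. Take an element of $E(A)\cap\Lambda^\perp$, represented by cocycles $x_U$ on the sets $A\cap N_U$. Then $w=\sum_Ue_Ux_U$ is a $2$-cocycle of $K_{A\cup O}$, and $\int wy=0$ for all $y\in V(B)$ by \eqref{eq:integral}. By Alexander duality, $w=(e_A+e_O)\xi$ for a $1$-cochain $\xi$ of $K_{A\cup O}$.

No face meets two regions. So we may write $\xi=x+\sum_U\xi_U$, where $x$ is a cochain of $K_A$ and each monomial of $\xi_U$ meets $U$. Comparing terms gives
\[e_Ax=0,\qquad e_Ux_U=e_Ux+(e_A+e_U)\xi_U.\]
If $y$ is a $1$-cocycle on $B\cap N_U$, then $(e_A+e_U)\xi_Uy=e_{[m]}\xi_Uy$, which has integral zero. Hence $q_U(x_U,y)=q_U(x|_{N_U},y)$ for all $U$ and $y$, and the given element is $\pi x$.
\end{proof}

For a graded subspace $X\subseteq V$, put
\[\BB(X)=\{\lambda\in\kk^{\UU}:\lambda\pi X\subseteq\Lambda\},\qquad\BB=\BB(V).\]
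By Lemma~\ref{lem:lagrangian} and \eqref{eq:form}, $\lambda\in\BB(X)$ exactly when $z_\lambda$ annihilates the part of $X*V$ in multidegree $I$. On the other hand $\BB$ is the stabiliser of $\Lambda$, so it is a unital subalgebra of $\kk^{\UU}$. It is therefore spanned by the indicator functions $1_S$ of the blocks of a partition of $\UU$.

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
Let $\kk$ be $\QQ$ or $\FF_p$. By hypothesis and Lemma~\ref{lem:regions}, the dual of $Q(K_I)\otimes\kk$ is $\BB$ modulo constants. So it suffices to show, for each $S\subseteq\UU$, that the condition $1_S\in\BB$ does not depend on $\kk$.

Let $O_1$ be the union of the regions in $S$, and $O_2=O\setminus O_1$. By \eqref{eq:integral} and Alexander duality, $1_S\in\BB$ exactly when the map
\[H^1(K_A)\longrightarrow H^2(K_{A\cup O}),\qquad x\longmapsto e_{O_1}x,\]
vanishes for every non-empty $A\subseteq I$. This is the Mayer--Vietoris connecting map for $K_{A\cup O}=K_{A\cup O_1}\cup K_{A\cup O_2}$. The intersection $K_A$ is connected, so the rank of the map is
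\[b_1(K_A)-b_1(K_{A\cup O_1})-b_1(K_{A\cup O_2})+b_1(K_{A\cup O}).\]
These Betti numbers agree over the two fields, by Theorem~\ref{thm:hochster}.
\end{proof}

\noindent\textbf{Construction of a Conca subspace}.
Let $X\subseteq V$ be a graded subspace closed under restriction. Define $T_X\subseteq E$ by
\[T_X(A)=\bigoplus_U\ \operatorname{im}\bigl(X(A\cap N_U)\to E_U(A)\bigr).\]
This subspace contains $\pi X$, has the same support as $\pi X$, and is preserved by $\kk^{\UU}$. Call $X$ \emph{admissible} if $X*X=0$. By Lemma~\ref{lem:regions}, this means that every $q_U$ vanishes on pairs of classes from $X$, or equivalently that $T_X\subseteq T_X^\perp$.

\begin{lemma}\label{lem:extend}
Let $X$ be admissible, and let $x\in V(A)$ satisfy $\pi x\in T_X^\perp$. Then the span $X'$ of $X$ and all the restrictions $x|_J$, $J\subseteq A$, is admissible. Moreover, $\supp\pi X'=\supp\pi X\cup\supp\pi x$.
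\end{lemma}
\begin{proof}
For $J\subseteq A\cap N_U$ and $y\in V(N_U\setminus J)$, Lemma~\ref{lem:slide} gives
\[q_U(x|_J,y)=q_U(x|_{N_U},\,y|_{N_U\setminus A}).\]
If $y\in X$, the right side vanishes because $\pi x\in T_X^\perp$. If $y$ is a restriction of $x$, it vanishes because then $y|_{N_U\setminus A}\in V(\emptyset)=0$. So $X'$ is admissible. If $U\notin\supp\pi x$, the right side vanishes for every $y$, which gives the statement about supports.
\end{proof}

\begin{lemma}\label{lem:greedy}
There is an admissible $X$ with $\BB(X)=\BB$ and $T_X^\perp=T_X$. For this $X$ we may also require $\Lambda\cap T_X=\pi X$.
\end{lemma}
\begin{proof}
Call an admissible $X$ \emph{good} if each $\lambda\in\BB(X)$ agrees with some element of $\BB$ on $\supp\pi X$. The zero subspace is good. Choose a good $X$ for which $S=\supp\pi X$ is maximal. Write $T=T_X$, and let $\epsilon$ be the indicator function of $\UU\setminus S$. Since $\epsilon T=0$, we have $\epsilon E\subseteq T^\perp$.

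We claim that $\epsilon\Lambda=0$. If not, in each of two cases we find a homogeneous $\xi=\pi x\in\Lambda\cap T^\perp$ with $\epsilon\xi\neq0$ for which the space $X'$ of Lemma~\ref{lem:extend} is good. This contradicts maximality. Since $\BB\subseteq\BB(X')\subseteq\BB(X)$ and $X$ is good, goodness of $X'$ need only be checked for those $\lambda\in\BB(X')$ that vanish on $S$. For such $\lambda$ we have $\epsilon\lambda\xi=\lambda\xi\in\Lambda$.

\emph{Case 1: $\epsilon\notin\BB$.} We first show that $\epsilon(\Lambda\cap T^\perp)\not\subseteq\Lambda$. Suppose otherwise, and let $\eta\in\Lambda$. By self-adjointness, $\epsilon\eta\in(\Lambda\cap T^\perp)^\perp=\Lambda+T$, say $\epsilon\eta=\eta'+\tau$. Both $\epsilon\eta$ and $\tau$ lie in $T^\perp$, so $\eta'\in\Lambda\cap T^\perp$. Then $\epsilon\eta=\epsilon\eta'\in\Lambda$, contrary to $\epsilon\notin\BB$.

Choose a homogeneous $\xi\in\Lambda\cap T^\perp$ with $\epsilon\xi\notin\Lambda$, of minimal support. Let $\lambda$ be as above. If $\lambda_U\neq0$ for some $U\in\supp\xi$, then $\xi-\lambda_U^{-1}\lambda\xi$ has the same properties as $\xi$ and smaller support. So $\lambda$ vanishes on $S\cup\supp\xi$, and $X'$ is good.

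\emph{Case 2: $\epsilon\in\BB$.} Choose a non-zero homogeneous $\xi\in\epsilon\Lambda\subseteq\Lambda\cap T^\perp$ of minimal support. For $\lambda$ as above and $U\in\supp\xi$, the element $\lambda\xi-\lambda_U\xi$ of $\epsilon\Lambda$ has smaller support, so it is zero. Hence $\lambda$ agrees with $\lambda_U\epsilon\in\BB$ on $S\cup\supp\xi$, and $X'$ is good.

This proves the claim. Every function vanishing on $S$ now belongs to $\BB$, so $\BB(X)=\BB$. This equality persists when $X$ is enlarged. Replace $X$ by a maximal admissible subspace containing it, and again write $T=T_X$. Lemma~\ref{lem:extend} gives $\Lambda\cap T^\perp=\pi X\subseteq T$. Taking orthogonal complements, $T^\perp\subseteq\Lambda+T$. Therefore $T^\perp=(\Lambda\cap T^\perp)+T=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conca}]
Take $X$ as in Lemma~\ref{lem:greedy}, and put $T=T_X$. Let $J\subseteq I$, and suppose $z\in H_3(K_J)$ annihilates the part of $X*V$ in multidegree $J$. We must show that it annihilates $V(A)*V(B)$ whenever $J=A\sqcup B$.

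By Lemma~\ref{lem:regions}, $z=z_\lambda$, where every region in $S=\{U:\lambda_U\neq0\}$ has $N_U\subseteq J$. As $X$ is closed under restriction, $z_\lambda$ also annihilates $X*V$ in multidegree $I$. Thus $\lambda\in\BB(X)=\BB$. Since $\BB$ is an algebra, it contains $1_S$ and the inverse of $\lambda$ on $S$. Hence
\[\Lambda_S:=1_S\Lambda=\lambda\Lambda\subseteq\Lambda.\]
Both $\Lambda_S$ and $T_S:=1_ST$ are their own orthogonal complements in $E_S:=1_SE$.

Put $C=I\setminus J$. No region in $S$ is adjacent to $C$, so $E_S(A\cup C)$ is a copy of $E_S(A)$. Under this identification $T_S(A\cup C)=T_S(A)$, and restriction gives $\Lambda_S(A\cup C)\subseteq\Lambda_S(A)$. So $E_S(A)$ and $E_S(B)$ are perfectly paired by $\sum_{U\in S}q_U$, and for this pairing
\begin{equation}\label{eq:perps}
T_S(B)^\perp=T_S(A),\qquad\Lambda_S(B)^\perp\subseteq\Lambda_S(A).
\end{equation}
For $x\in V(A)$ and $y\in V(B)$, the number $\langle x*y,z\rangle$ is the pairing of $1_S\pi x$ with $\lambda\pi y$. Since $\Lambda\cap T=\pi X$, the hypothesis on $z$ gives
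\[\Lambda_S(A)\cap T_S(A)\subseteq\Lambda_S(B)^\perp,\qquad\Lambda_S(B)\cap T_S(B)\subseteq\Lambda_S(A)^\perp.\]
Taking complements in the second inclusion, $\Lambda_S(A)\subseteq\Lambda_S(B)^\perp+T_S(A)$. By \eqref{eq:perps} and the first inclusion,
\[\Lambda_S(A)=\Lambda_S(B)^\perp+\bigl(\Lambda_S(A)\cap T_S(A)\bigr)=\Lambda_S(B)^\perp.\]
So $z$ annihilates $V(A)*V(B)$. Therefore $X*V=V*V$, and $X$ is a Conca subspace.
\end{proof}

\section{Moment-angle complexes associated to manifolds and pseudomanifolds}

The previous two sections combine to give the criterion.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Work over $R$. Clearly (a) implies (b), and (b) implies (c) by Proposition~\ref{prop:necessary} applied to the retracts $\mathcal Z_{K_I}$. Assume (c). By Lemma~\ref{lem:cliques}, it is enough to show that $\Omega\zl\in\PP_R$ when $L=K_I$ and $I$ is a clique.

Suppose $K$ lies in a homology $4$-sphere. If $L$ is the whole sphere, use the proof of Theorem~\ref{thm:neighbourly} with $n=1$. Otherwise $L$ is a proper full subcomplex of a subdivision of the sphere, and Theorem~\ref{thm:conca} and Proposition~\ref{prop:sufficient} apply.

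Suppose $K$ is a pseudomanifold of dimension at most $3$. A non-zero $3$-cycle over any field involves every facet, so $H^3(K_A)=0$ for $A\neq[m]$, with any coefficients. Hence all products in $H^*(\zl;\kk)$ lie in multidegree $I$. The classes whose multidegree contains a fixed vertex span a Conca subspace, and Proposition~\ref{prop:sufficient} applies again.
\end{proof}

\begin{remark}
The factors of the decomposition can be counted. Lemma~\ref{lem:conca} and \eqref{eq:series} give the Poincar\'e series for each clique, and \cite[Theorem 1.2]{SV2} expresses the series for $K$ in terms of these.
\end{remark}

For orientable $3$-manifolds the condition on $Q$ is redundant.

\begin{proposition}\label{prop:three}
Let $K$ triangulate a compact, connected, orientable $3$-manifold. Then $\Omega\zk\in\PP$ if and only if $H_1(K_I)$ is torsion free for every clique $I$.
\end{proposition}
\begin{proof}
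Assume these groups are torsion free. By Theorem~\ref{thm:criterion}, we need only show that each $Q(K_I)$ is. This group is zero unless $K$ is closed and $I=[m]$ is a clique, in which case it is a quotient of $H^3(K)=\ZZ$. Let $[m]=A\sqcup B$ with both parts non-empty. By \eqref{eq:lefschetz}, the product pairing of $H^1(K_A;\kk)$ and $H^1(K_B;\kk)$ has the same rank as $\delta$. Since $K_A$ is connected and $H^1(K,K_A;\kk)\cong H_2(K_B;\kk)$, this rank is
\[b_1(K_A)-b_1(K)+b_2(K_B).\]
It does not depend on $\kk$, because first homology is torsion free and $H^3(K_B)=0$. So if the products are all divisible by a prime, they are all zero. Hence $Q(K)$ is $0$ or $\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifolds}]
Let $d=\dim M$. For $d\leq1$, condition (c) of Theorem~\ref{thm:criterion} always holds. For $d=2$, a subcomplex is homotopy equivalent to a graph unless it is the whole of a closed surface. So (c) fails exactly for triangulations of closed non-orientable surfaces with complete $1$-skeleton. If there are $n$ vertices, the genus is $(n-3)(n-4)/6$. By Ringel's theorem \cite{R}, such a triangulation exists precisely when $n\geq6$, $n\neq7$ and this number is an integer.

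Let $d\geq4$. After one stellar subdivision of a facet, any triangulation contains the $2$-skeleton of $\Delta^5$, and hence the $6$-vertex triangulation of $\mathbb RP^2$. Make this subcomplex full. Its vertices form a clique, so Proposition~\ref{prop:necessary} gives torsion in $H_*(\Omega\zk)$.

Let $d=3$, and suppose (iii) holds. Any subcomplex $Y$ can be pushed into the interior of $M$, and then $H^2(Y)\cong H_1(M,M\setminus Y)$. As $H_1(M\setminus Y)\to H_1(M)$ is onto, this group embeds in $H_0(M\setminus Y)$. Thus $H_1(Y)$ is torsion free, and Proposition~\ref{prop:three} applies.

Suppose (iii) fails. We find a $2$-dimensional polyhedron $Y$ in the interior of $M$ such that $H^2(Y)$ has torsion and $Y$ lies in the closure of one component of $M\setminus Y$. If $M$ is non-orientable, take the Klein bottle bounding a regular neighbourhood of an orientation reversing loop. If $M$ is orientable, some subgroup of prime index $p$ in $H_1(M)$ contains the image of $H_1(\partial M)$. Choose a graph $\Gamma\subset M$ such that $\Gamma\cup\partial M$ is connected and its first homology has this subgroup as image. Let $Y$ be a $2$-dimensional spine of the complement of an open regular neighbourhood of $\Gamma\cup\partial M$. Then $M\setminus Y$ is connected, and $H^2(Y)\cong H_1(M,\Gamma\cup\partial M)\cong\ZZ/p$.

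Triangulate $Y$, and join each pair of non-adjacent vertices by an arc through the chosen component. In general position the arcs have disjoint interiors. We obtain a PL embedded complex $L$ with complete $1$-skeleton and $H^2(L)\cong H^2(Y)$, so $H_1(L)$ has torsion. By Theorem~\ref{thm:fary} and a subdivision, $L$ is a full subcomplex of a triangulation $K$ of $M$. Theorem~\ref{thm:criterion} gives $\Omega\zk\notin\PP$.
\end{proof}

\section{Loop spaces of torsion free moment-angle manifolds}

We now return to spheres, and prove the main theorem and its sharpness.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\mathcal Z_{K*S^0}=\zk\times S^3$, we may suspend and assume $\dim K=4$. Let $R$ be obtained by inverting the torsion primes of $H_*(\zk)$. Each $H_1(K_I;R)$ is torsion free by Theorem~\ref{thm:hochster}. For a clique $I\neq[m]$, the group $Q(K_I)\otimes R$ is torsion free by Proposition~\ref{prop:Q}, while $Q(K)=0$ because $H^3(K)=0$. Theorem~\ref{thm:criterion} gives $\Omega\zk\in\PP_R$.
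\end{proof}

\noindent\textbf{A triangulation of $S^5$}.
The example has a product equal to twice a generator. Products that depend on the characteristic were used by Katth\"an \cite{K} in studying the Golod property. Here we need one inside a $5$-sphere all of whose full subcomplexes are torsion free, and we obtain it from Murai's generalisation of Bier spheres \cite{M}.

Let $A=\{a_i:i\in\ZZ/5\}$, let $\bar A$ be a second copy of $A$, and let $B=\{b_1,b_2,b_3\}$. Define complexes $N_1\supset N_2\supset N_3$ on $A$ as follows. The complex $N_1$ is the M\"obius band with triangles $\{a_i,a_{i+1},a_{i+3}\}$. The complex $N_2$ is its $1$-skeleton, which is a complete graph. The complex $N_3$ is its boundary, the pentagon with edges $\{a_i,a_{i+1}\}$. By inspection,
\begin{equation}\label{eq:selfdual}
\sigma\in N_j\iff A\setminus\sigma\notin N_{4-j}.
\end{equation}
Let $\Sigma$ be the join of the five $0$-spheres $\{a_i,\bar a_i\}$ and the boundary $\partial B$ of the triangle $B$. This is a $6$-sphere, with facets
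\[F(\sigma,j)=\sigma\cup\overline{A\setminus\sigma}\cup(B\setminus b_j),\qquad\sigma\subseteq A,\quad1\leq j\leq3.\]
Let $D$ be generated by the facets with $\sigma\in N_j$, and $D'$ by the remaining facets. The pairs $(\sigma,j)$ defining $D$ form a proper order ideal in a product of chains. Murai \cite[Section 1]{M} shows that the facets indexed by such an ideal generate a shellable ball. Hence
\[K=\partial D=D\cap D'\]
is a triangulation of $S^5$, on $13$ vertices. By \eqref{eq:selfdual}, the involution $a_i\leftrightarrow\bar a_i$, $b_j\leftrightarrow b_{4-j}$ exchanges $D$ and $D'$.

\begin{lemma}\label{lem:example}
Every full subcomplex of $K$ has torsion free homology. The set $A\cup B$ is a clique, and $Q(K_{A\cup B})\cong\ZZ/2$.
\end{lemma}
\begin{proof}
For $\sigma\in N_1$, let $f(\sigma)$ be the largest $j$ with $\sigma\in N_j$. The faces of $D$ are the sets $\sigma\cup\rho\cup\tau$ with $\sigma\in N_1$, $\rho\subseteq\overline{A\setminus\sigma}$, and $\tau\subseteq B$ not containing $\{b_1,\dots,b_{f(\sigma)}\}$.

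Fix a vertex set $J$, and put $P=\{a_i:\bar a_i\in J\}$. Filter the augmented chain complex of $D_J$ by $|\sigma|$. For fixed $\sigma\subseteq J\cap A$, the possible sets $\rho\cup\tau$ form a complex. It is a cone unless $P\subseteq\sigma$ and $J\cap B$ is either empty or $\{b_1,\dots,b_{f(\sigma)}\}$. In these remaining cases it is a sphere, possibly empty, which does not depend on $\sigma$. So $\widetilde H_*(D_J)$ is zero or, up to a shift, the homology of the chain complex spanned by the $\sigma$ with $P\subseteq\sigma\subseteq J\cap A$ in one of the four families
\[N_1,\qquad N_1\setminus N_2,\qquad N_2\setminus N_3,\qquad N_3.\]
These correspond to $J\cap B=\emptyset$, $\{b_1\}$, $\{b_1,b_2\}$ and $B$. The second and third families each lie in a single dimension. The first and fourth give zero, or the augmented chains of a subcomplex of the link of $P$ in $N_1$ or $N_3$. Such a subcomplex is empty or homotopy equivalent to a graph. Thus $H_*(D_J)$ is always torsion free, and by symmetry so is $H_*(D'_J)$.

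The union $D_J\cup D'_J=\Sigma_J$ is a cone or a triangulated sphere. In the second case the map $\widetilde H_*(D_J)\oplus\widetilde H_*(D'_J)\to\widetilde H_*(\Sigma_J)\cong\ZZ$ is onto if either subcomplex is all of $\Sigma_J$, and is zero otherwise. By Mayer--Vietoris, each $\widetilde H_i(K_J)$ is an extension of a torsion free group by $0$ or $\ZZ$. This proves the first claim.

Let $L=K_{A\cup B}$. All three facets $F(A,j)$ lie in $D'$, so $L=D_{A\cup B}$. This complex has complete $1$-skeleton, with $L_A=N_1$ and $L_B=\partial B$. The filtration above shows that the inclusion of the $3$-sphere $Y=N_3*\partial B$ in $L$ is a homology isomorphism. Products in $H^3(L)\cong\ZZ$ may therefore be evaluated on $Y$.

A partition of $A\cup B$ that separates $B$ gives two cones in $Y$, and contributes nothing. Otherwise one part lies in $A$, and its full subcomplex in $Y$ has non-zero $H^1$ only if that part is all of $A$. So the products are the image of $H^1(N_1)\otimes H^1(\partial B)$. The boundary of a M\"obius band is twice its core, so this image is $2\ZZ$.
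\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For the sphere $K$ above, $H_*(\zk)$ is torsion free by Lemma~\ref{lem:example} and Theorem~\ref{thm:hochster}. By Proposition~\ref{prop:necessary}, the loop homology of the retract $\mathcal Z_{K_{A\cup B}}$ has $2$-torsion. For $d>5$, suspend $K$ repeatedly, which multiplies $\zk$ by copies of $S^3$.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:main} is sufficient but not necessary. Take the barycentric subdivision of a $4$-sphere containing $\mathbb RP^2$ as a subcomplex. Its moment-angle manifold has $2$-torsion in homology, but every clique spans a simplex, so condition (c) of Theorem~\ref{thm:criterion} holds.
\end{remark}

\noindent\textbf{Quasitoric manifolds}.
Let $M$ be a $2n$-dimensional quasitoric manifold over a simple polytope with $m$ facets, and let $K$ be the boundary of the dual polytope. Then $\Omega M\simeq T^{m-n}\times\Omega\zk$. This is used in \cite[Section 6]{ST} to show that $\Omega M\in\PP$ in dimensions $4$, $6$ and $8$. The next dimension can now be decided.

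\begin{proposition}
Let $M$ be a quasitoric manifold of dimension $10$. Then $\Omega M\in\PP$ if and only if $H_*(\Omega M)$ is torsion free, if and only if $K$ satisfies condition \textup{(c)} of Theorem~\ref{thm:criterion}. These conditions hold whenever $H_*(\zk)$ is torsion free.
\end{proposition}
\begin{proof}
Here $K$ is a triangulation of $S^4$. Apply Theorems~\ref{thm:criterion} and~\ref{thm:main} to the splitting above, using that $\PP$ is closed under retracts.
\end{proof}

\begin{thebibliography}{SV2}

\bibitem[AP]{AP} K. Adiprasito and Z. Pat\'akov\'a, \emph{A higher-dimensional version of F\'ary's theorem}, arXiv:2404.12265.

\bibitem[AB]{AB} S. Amelotte and B. Briggs, \emph{Homotopy types of moment-angle complexes associated to almost linear resolutions}, arXiv:2506.15457.

\bibitem[A]{A} D. Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982), 120--140.

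\bibitem[AIS]{AIS} L. Avramov, S. Iyengar and L. \c{S}ega, \emph{Free resolutions over short local rings}, J. Lond. Math. Soc. \textbf{78} (2008), 459--476.

\bibitem[BP]{BP} V. Buchstaber and T. Panov, \emph{Toric Topology}, Math. Surveys Monogr. 204, Amer. Math. Soc., 2015.

\bibitem[C]{C} L. Cai, \emph{On products in a real moment-angle manifold}, J. Math. Soc. Japan \textbf{69} (2017), 503--528.

\bibitem[F]{F} M. Franz, \emph{Dga models for moment-angle complexes}, arXiv:2006.01571.

\bibitem[IK]{IK} K. Iriye and D. Kishimoto, \emph{Fat-wedge filtration and decomposition of polyhedral products}, Kyoto J. Math. \textbf{59} (2019), 1--51.

\bibitem[K]{K} L. Katth\"an, \emph{The Golod property for Stanley--Reisner rings in varying characteristic}, arXiv:1504.05037.

\bibitem[KP]{KP} V. Kovyrshina and T. Panov, \emph{New families of moment-angle manifolds diffeomorphic to connected sums of products of spheres}, arXiv:2609.19945.

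\bibitem[MT]{MT} A. Membrillo Solis and S. Theriault, \emph{Moment-angle manifolds associated to neighbourly triangulations of spheres}, arXiv:2605.01396.

\bibitem[M]{M} S. Murai, \emph{Spheres arising from multicomplexes}, J. Combin. Theory Ser. A \textbf{118} (2011), 2167--2184.

\bibitem[PT]{PT} T. Panov and S. Theriault, \emph{The homotopy theory of polyhedral products associated with flag complexes}, Compos. Math. \textbf{155} (2019), 206--228.

\bibitem[RZ]{RZ} C. M. Ringel and P. Zhang, \emph{Koszul modules (and the $\Omega$-growth of modules) over short local algebras}, arXiv:1912.07512.

\bibitem[R]{R} G. Ringel, \emph{Map Color Theorem}, Springer, 1974.

\bibitem[St1]{St1} L. Stanton, \emph{Loop space decompositions of moment-angle complexes associated to flag complexes}, Q. J. Math. \textbf{75} (2024).

\bibitem[St2]{St2} L. Stanton, \emph{Loop space decompositions of moment-angle complexes associated to two dimensional simplicial complexes}, arXiv:2407.10781.

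\bibitem[ST]{ST} L. Stanton and S. Theriault, \emph{Polyhedral products associated to pseudomanifolds}, arXiv:2412.04116.

\bibitem[SV1]{SV1} L. Stanton and F. Vylegzhanin, \emph{Anick's conjecture for polyhedral products}, arXiv:2506.15573.

\bibitem[SV2]{SV2} L. Stanton and F. Vylegzhanin, \emph{A colimit decomposition for the loop homology of polyhedral products}, arXiv:2604.25344.

\bibitem[W]{W} J. H. C. Whitehead, \emph{A certain exact sequence}, Ann. of Math. \textbf{52} (1950), 51--110.

\end{thebibliography}

\end{document}
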